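\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\widehat L}
\newcommand{\hth}{\widehat\theta}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{Var}

\title{Limit laws and efficiency of min-max robust risk minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

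\begin{document}
\maketitle

\begin{abstract}
We study min-max estimators built from a robust proxy of the risk. Minsker proved that they are asymptotically efficient when the proxy uses a smooth Huber-type loss, its scale $\Delta$ is deterministic and bounded away from zero, and there are no outliers. He left open the classical median of means and data-dependent scales. Under a condition that makes the bias negligible, we find the limit law for every scale, the median of means included. In dimension $d\ge2$ this law is normal if and only if $\sqrt N\Delta\to\infty$, where $N$ is the sample size, and for the median of means none of its one-dimensional marginals is normal. We also prove efficiency for data-dependent scales. Given $p\ge2$ moments, an explicit scale preserves efficiency under $O(N^{(p-2)/(2p-2)})$ adversarial outliers. No estimator can do so for a larger order of outliers.
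\end{abstract}

\section{Introduction.}

Estimators based on the median of means principle remain accurate when the data have heavy tails or contain outliers, and many finite-sample risk bounds are known for them. Most such bounds hold up to constants, so they do not say what robustness costs in a regular parametric model. That is decided by the limiting distribution, which is the subject of this paper.

The framework is as follows. Let $X,X_1,\dots,X_N$ be i.i.d.\ with law $P$, and let $\ell(\theta,\cdot)$, $\theta\in\Theta\subseteq\R^d$, be measurable loss functions. Put $L(\theta,\theta')=\E[\ell(\theta,X)-\ell(\theta',X)]$, and let $\theta_0$ be the minimizer of the risk. Before the sample is observed, an adversary who has seen it may replace up to $\OO$ of its points. Split the indices into $k$ fixed blocks of size $n$, so that $N=nk$. Let $\bar L_j(\theta,\theta')$ be the average of $\ell(\theta,\cdot)-\ell(\theta',\cdot)$ over the observed points of block $j$. For a convex even function $\rho$ and a scale $\Delta>0$, let
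\begin{equation}\label{eq:proxy}
\hL(\theta,\theta')\in\argmin_{z\in\R}\sum_{j=1}^k\rho\Big(\sqrt n\,\frac{\bar L_j(\theta,\theta')-z}{\Delta}\Big).
\end{equation}
For $\Delta=0$, let $\hL(\theta,\theta')$ be a median of the numbers $\bar L_j(\theta,\theta')$. This is the classical median of means, that is, the case $\rho(x)=|x|$. Ties are broken arbitrarily. The estimator $\hth$ is any point satisfying
\begin{equation}\label{eq:est}
\sup_{\theta'\in\Theta}\hL(\hth,\theta')\le\inf_{\theta\in\Theta}\sup_{\theta'\in\Theta}\hL(\theta,\theta')+o_P(1/N).
\end{equation}

Min-max and tournament procedures are due to Audibert and Catoni \cite{AC}, Lugosi and Mendelson \cite{LM20}, and Lecu\'e and Lerasle \cite{LL}. The proxy \eqref{eq:proxy} comes from \cite{M19}. Our starting point is the main theorem of Minsker \cite[Theorem 2]{M20}, which states that $\sqrt N(\hth-\theta_0)$ has the same normal limit as the empirical risk minimizer. It assumes that $\OO=0$, that $\rho$ has five derivatives, and that $\Delta$ is deterministic with $c\le\Delta=o(\sqrt n)$. The case $\rho(x)=|x|$ and data-dependent scales are left open in Remark 1 and Section 2.1 of that paper. Simulations in \cite{MY22}, for a related posterior distribution, suggest that normality fails for $\rho(x)=|x|$.

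More is known for the mean. The univariate median of means is asymptotically normal, with its variance inflated by $\pi/2$ \cite{M19}. Estimators that are both robust and efficient are studied in \cite{MN,OOR} for $d=1$, and in \cite{MY26} for elliptical laws in $\R^d$. Trimming gives optimal error rates under contamination \cite{LM21,OR}, and our data-dependent scale borrows from it the idea of cutting at order statistics. Min-max functionals of Gaussian processes appear as the limit of Tukey's median \cite{Nolan,BH,Masse}.

We address both open questions of \cite{M20} and remove the assumption $\OO=0$. Theorem \ref{th:eff} proves efficiency for data-dependent scales and under contamination. Theorem \ref{th:lower} shows that the number of outliers it allows is of exactly the optimal order. Theorem \ref{th:limit} gives the limit law for deterministic scales down to $\Delta=0$, and Theorem \ref{th:normal} determines when this law is normal. The hardest step is non-normality for the median of means. Nonlinearity of the limiting functional does not suffice here, since nonlinear homogeneous functions of a Gaussian vector can be Gaussian. We show instead that the tails of the limit are incompatible with a normal law.

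\subsection{Notation.}

All limits are taken along sequences with $n,k\to\infty$. A general sample size is handled by discarding fewer than $n$ points. Positive constants $c,C$ may depend on the model and on the fixed number $K$ used below, but not on $N$. We write $\|\cdot\|$ for the Euclidean norm, $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and $\nu(f)=\int f\,d\nu$. Outer probabilities are used where measurability is in doubt. Set $\theta_h=\theta_0+h/\sqrt N$.

Two quantities are always computed from the \emph{uncontaminated} sample. The first is $L_N(\theta,\theta')$, the average of $\ell(\theta,X_i)-\ell(\theta',X_i)$ over all $i\le N$. The second is
\[
Z_j(\theta,\theta')=\frac1{\sqrt n}\sum_{i\text{ in block }j}\big(\ell(\theta,X_i)-\ell(\theta',X_i)-L(\theta,\theta')\big).
\]

\section{Statements of the main results.}

We first list the assumptions.

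\begin{assumption}\label{a1}
The function $\rho$ is convex and even. Its derivative $\psi$ is $1$-Lipschitz, equals $z$ on $[-1,1]$, and is constant on $[2,\infty)$. The function $\psi'$ has a version of bounded variation.
\end{assumption}
This covers the losses of \cite{M20}, and also Huber's loss without smoothing. Note that $|\psi|\le2$.

\begin{assumption}\label{a2}
The point $\theta_0$ is interior to $\Theta$, and $L(\theta_0+u,\theta_0)=\frac12u^THu+o(\|u\|^2)$ with $H$ positive definite.
\end{assumption}

\begin{assumption}\label{a3}
For $P$-almost all $x$, the function $\ell(\cdot,x)$ is differentiable at $\theta_0$ with gradient $g(x)$, and is $\V(x)$-Lipschitz on a fixed closed ball $B_0\subseteq\Theta$ around $\theta_0$. Moreover, $\E\V^2(X)<\infty$.
\end{assumption}
Then $\E g(X)=0$, and we put $\Sigma=\E g(X)g(X)^T$. We take $B_0$ so small that $L(\theta,\theta_0)$ is comparable to $\|\theta-\theta_0\|^2$ on it.

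\begin{assumption}\label{a4}
For every $r>0$ there is $t_0>0$ such that
\[
\liminf_{n\to\infty}\PP\Big(\inf_{\|\theta-\theta_0\|\ge r}\frac1n\sum_{i=1}^n\big(\ell(\theta,X_i)-\ell(\theta_0,X_i)\big)>t_0\Big)>\frac12 .
\]
\end{assumption}
By the uniform law of large numbers, this follows from the hypotheses of \cite{M20} when the sets $\{\theta\in\Theta:\|\theta-\theta_0\|\le R\}$ are compact, a property also used there.

In the first theorem, the scale $\Delta=\Delta(\theta,\theta')$ in \eqref{eq:proxy} may depend on the pair and on the data. Let $\bar L_{(1)}\le\dots\le\bar L_{(k)}$ be the ordered values of $\bar L_j(\theta,\theta')$, and put
\[
\alpha_p=\frac{p-2}{2(p-1)}.
\]

\begin{theorem}\label{th:eff}
Let Assumptions \ref{a1}--\ref{a4} hold. Then $\sqrt N(\hth-\theta_0)\xrightarrow{d}N(0,H^{-1}\Sigma H^{-1})$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\OO=0$, and with probability tending to one, $\Delta_-\le\Delta(\theta,\theta')\le\Delta_+$ for all $\theta,\theta'$. Here $\Delta_\pm$ are deterministic, $\sqrt n\Delta_-\to\infty$ and $\Delta_+=o(\sqrt n)$.
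\item[(b)] $\E\V^p(X)<\infty$ for some $p\ge2$, $n=N^{o(1)}$, and
\begin{equation}\label{eq:scale}
\Delta(\theta,\theta')=\min\big\{1,\ 2\sqrt n\,(\bar L_{(k-m)}-\bar L_{(m+1)})\big\}
\end{equation}
for an integer $m$ with $1\vee2\OO\le m=O(N^{\alpha_p})$.
\end{enumerate}
\end{theorem}

Part (a) extends \cite[Theorem 2]{M20}. The estimator in part (b) needs only an upper bound on $\OO$. The next result shows that the condition $\OO=O(N^{\alpha_p})$ cannot be relaxed by any method, even for $\ell(\theta,x)=(\theta-x)^2/2$ on $\R$.

\begin{theorem}\label{th:lower}
Let $p\ge2$ and $\limsup_N\OO_N/N^{\alpha_p}=\infty$. For every sequence of estimators $T_N$ there are a law $P$ on $\R$, with positive variance and $\E|X|^p<\infty$, and a contamination of at most $\OO_N$ points, such that $\sqrt N(T_N-\E X)$ is not tight.
\end{theorem}

We turn to small deterministic scales, for which we need nondegeneracy.

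\begin{assumption}\label{a5}
$\var(\ell(\theta,X)-\ell(\theta',X))\ge c\|\theta-\theta'\|^2$ for $\theta,\theta'\in B_0$.
\end{assumption}
This implies that $\Sigma$ is invertible. Conversely, by dominated convergence it holds on a small ball if $\Sigma$ is invertible and almost every $\ell(\cdot,x)$ is $C^1$ in some neighborhood of $\theta_0$.

For $0<\lambda<\infty$ let $\psi_\lambda(x)=(1\vee\lambda)\psi(x/\lambda)$. Put $\psi_0=\psi(2)\operatorname{sign}$ and $\psi_\infty(x)=x$. Let $Y\sim N(0,\Sigma)$, and let $\mathbb B$ be the isonormal Gaussian process on the square integrable functions of $Y$. Define $W=\mathbb B(Y)\sim N(0,\Sigma)$, $\G_\lambda(0)=0$, and
\[
\G_\lambda(u)=\frac{\mathbb B\big(\psi_\lambda(u^TY)\big)}{a_\lambda(u)},\qquad
a_\lambda(u)=\frac{\E[\psi_\lambda(u^TY)\,u^TY]}{u^T\Sigma u},\qquad u\neq0 .
\]
Thus $\G_\infty(u)=W^Tu$. If $\Sigma=I$, then $\G_0$ is homogeneous of degree one and has covariance $\arcsin(v^Tv')$ on the unit sphere. For a function $\G$ on $\R^d$, set
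\begin{equation}\label{eq:zeta}
\zeta(\G)=\argmin_{x\in\R^d}\ \sup_{u\in\R^d}\Big(\G(u)-x^Tu-\frac12u^THu\Big).
\end{equation}
Proposition \ref{pr:unique} in the appendix shows that $\zeta_\lambda:=\zeta(\G_\lambda)$ is almost surely a single point. Finally, let
\[
\beta_n=\E\big[\V^2(X)\min\{1,\V(X)/\sqrt n\}\big],
\]
which tends to zero.

\begin{theorem}\label{th:limit}
Let Assumptions \ref{a1}--\ref{a5} hold. Let $0\le\Delta=o(\sqrt n)$ be deterministic and the same for all pairs, and suppose that $\lambda_N:=\sqrt N\Delta\to\lambda\in[0,\infty]$. If
\begin{equation}\label{eq:cond}
\eps_N:=\frac{\sqrt k\,\beta_n}{1\vee\lambda_N}+\frac{(1\vee\lambda_N)\,\OO}{\sqrt k}\to0,
\end{equation}
then $\sqrt N(\hth-\theta_0)\xrightarrow{d}-H^{-1}\zeta_\lambda$.
\end{theorem}

\begin{theorem}\label{th:normal}
Let Assumption \ref{a1} hold, and let $H$ and $\Sigma$ be positive definite. Then $\zeta_\lambda=W+\xi_\lambda$, where $\xi_\lambda$ is symmetric and independent of $W$. Moreover:
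\begin{enumerate}
\item[(a)] $\xi_\infty=0$.
\item[(b)] If $0<\lambda<\infty$, then $0<\PP(\xi_\lambda=0)<1$, and $\zeta_\lambda$ is not normal.
\item[(c)] If $d=1$, then $\zeta_0\sim N(0,\pi\Sigma/2)$. If $d\ge2$, then $e^T\zeta_0$ is not normal for any $e\ne0$.
\end{enumerate}
\end{theorem}

In the setting of Theorem \ref{th:limit}, the estimator is therefore efficient exactly when $\sqrt N\Delta\to\infty$. For $d\ge2$, it is asymptotically normal exactly in the same case.

When $H$ is proportional to $\Sigma$, $\zeta_0$ is the limit of Tukey's median of a Gaussian sample \cite{Nolan,BH,Masse}. For that limit, uniqueness is in \cite{Masse} and non-normality is described as known in \cite{MY26}. Our proofs do not use these statements.

\subsection{Role of the conditions.}

For the median of means with $\E\V^3(X)<\infty$, condition \eqref{eq:cond} reads $k=o(n)$ and $\OO=o(\sqrt k)$. A restriction on $k$ is needed. For $\ell(\theta,x)=(\theta-x)^2/2$ and odd $k$, the exact minimizer is the median of the block means. A mean of $n$ standard exponential variables has median $1-1/(3n)+o(1/n)$, so a bias remains in the limit when $k\asymp n$. We do not describe the limit when \eqref{eq:cond} fails.

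Outliers cannot be admitted in \cite[Theorem 2]{M20} without changing the scale: \emph{one} outlier can destroy the $\sqrt N$ rate. Take the same loss, standard normal data, $\Delta=1$ and $k=o(\sqrt n)$. Let $\bar x$ be the observed mean and $D$ the range of the observed block means. Then
\[
\big|\hL(\theta,\theta-u)-u(\theta-\bar x)+u^2/2\big|\le|u|D,
\]
and the left side vanishes if $\sqrt n|u|D\le1$. Hence, if $2\sqrt nD^2\le1$, the objective in \eqref{eq:est} is zero at $\bar x$ and positive elsewhere. Now add $n^{3/4}/2$ to one observation. Then $2\sqrt nD^2\to1/2$ in probability, while $\sqrt N\bar x$ moves by $n^{1/4}/(2\sqrt k)\to\infty$.

\section{Proofs.}

Proposition \ref{pr:red} below reduces Theorems \ref{th:eff} and \ref{th:limit} to two properties of $\hL$. It follows the usual scheme of localization and passage to the limit, as in \cite{vdV,M20}. Theorem \ref{th:normal} concerns only Gaussian processes.

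\subsection{Technical tools.}

\begin{fact}\label{f:dud}
Let $\{f_t\}$ be indexed by a Euclidean set of diameter $D$, with $|f_t|\le F$ and $|f_t-f_{t'}|\le M\|t-t'\|$. Then, with $L_2(P)$ norms on the right and $C$ depending only on the dimension,
\[
\E\sup_t\Big|\frac1{\sqrt n}\sum_{i\le n}(f_t(X_i)-Pf_t)\Big|^2\le C\|F\|\,(\|F\|+D\|M\|).
\]
\end{fact}
\begin{proof}
Symmetrize, and apply Dudley's entropy bound conditionally on the data, using $\log(1+x)\le x$ in the integral. Then apply the Cauchy--Schwarz inequality.
\end{proof}

For $K\ge1$, $\theta_1\in B_0$ and $s>0$, put $\bar s=\sqrt Ns$ and
\begin{align*}
A_K(\theta_1,s)&=\{(\theta,\theta')\in B_0^2:\ \|\theta-\theta_1\|\vee\|\theta'-\theta_1\|\le Ks,\ \|\theta-\theta'\|\ge s/K\},\\
D_K&=\{(h,q):\ \|h\|\vee\|q\|\le K,\ \|h-q\|\ge1/K\}.
\end{align*}
Let $M_j=\sup_{A_K(\theta_1,s)}|Z_j|/s$. By Fact \ref{f:dud}, uniformly in $\theta_1$ and $s$,
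\begin{equation}\label{eq:M}
\E M_j^2\le C,\qquad \E\sup_{A_K(\theta_1,s)}N|L_N-L|\le C\bar s .
\end{equation}
The functions $\sqrt N(\ell(\theta_h,\cdot)-\ell(\theta_0,\cdot))-g^Th$, $\|h\|\le K$, are $2\V$-Lipschitz in $h$. Their envelope tends to zero in $L_2(P)$ by dominated convergence. So Fact \ref{f:dud} also gives
\begin{equation}\label{eq:lin}
\E\sup_{D_K}\big|\sqrt NZ_1(\theta_h,\theta_q)-Y_n^T(h-q)\big|^2\to0,\qquad Y_n=\frac1{\sqrt n}\sum_{i\text{ in block }1}g(X_i).
\end{equation}
The same argument for the whole sample shows that $N(L_N-L)(\theta_h,\theta_q)$ converges weakly to $W^T(h-q)$ in $\ell^\infty(D_K)$, where $W\sim N(0,\Sigma)$.

\begin{fact}[Bikelis' inequality; see \cite{CS}]\label{f:be}
If $\xi_i$ are i.i.d.\ with mean $0$ and variance $1$, then
\[
\Big|\PP\Big(\frac1{\sqrt n}\sum_{i\le n}\xi_i\le x\Big)-\Phi(x)\Big|\le\frac{C\,\E[\xi_1^2\min\{1,|\xi_1|/\sqrt n\}]}{(1+|x|)^2}.
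\]
\end{fact}

\begin{fact}[{a special case of \cite[Corollary 19.35 and Theorem 19.28]{vdV}}]\label{f:br}
Let $\{f_{N,t}\}$ be functions of one block, indexed by subsets of a fixed bounded Euclidean set, with envelopes bounded in $L_2$. Suppose that the functions indexed by any set of diameter $\delta\le1$ lie in one bracket of $L_2$ size $C\delta^{1/3}$. Then the centered empirical process of $k$ independent blocks, normalized by $\sqrt k$, has bounded expected supremum norm. If in addition the index set is fixed, the squared envelopes are uniformly integrable and the covariances converge, then the process converges weakly to a tight Gaussian process.
\end{fact}

\begin{proposition}\label{pr:red}
Let Assumptions \ref{a1}--\ref{a4} hold, let $\OO=o(k)$, and let all scales be bounded by a deterministic $o(\sqrt n)$. Suppose that for each $K$ the following hold.
\begin{enumerate}
\item[(i)] There are $C$ and $\delta_N\to0$ such that for all large $N$, all $\theta_1\in B_0$, $s>0$ and $t\ge1$,
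\[
\PP\Big(\sup_{A_K(\theta_1,s)}N|\hL-L|>C\big(t\bar s+(1+\bar s^2)\delta_N\big)\Big)\le\frac1t .
\]
\item[(ii)] $N(\hL-L)(\theta_h,\theta_q)$ converges weakly in $\ell^\infty(D_K)$ to $\G(h-q)$.
\end{enumerate}
Suppose also that almost surely $\G$ is continuous, $\G(0)=0$, $\G(u)=O(\|u\|)$ at infinity, and $\zeta(\G)$ is a single point. Then $\sqrt N(\hth-\theta_0)\xrightarrow{d}-H^{-1}\zeta(\G)$.
\end{proposition}
The proof is in Section \ref{sec:red}. The last tool is deterministic, which is why it applies to data-dependent scales.

\begin{lemma}\label{l:det}
Let $y,y'\in\R^k$ differ in at most $\OO\le k/32$ coordinates, and let $\bar y$ be the mean of $y$. Let $\hat z$ minimize $\sum_j\rho((y'_j-z)/\Delta)$, or be a median of $y'$ if $\Delta=0$.
\begin{enumerate}
\item[(i)] If more than half of the $y'_j$ are at least $a$, then $\hat z\ge a-2\Delta$. The symmetric upper bound also holds.
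\item[(ii)] $k|\hat z-\bar y|\le C\big(\sum_j|y_j|\,I\{|y_j|>\Delta/16\}+\OO\Delta\big)$.
\item[(iii)] Let $1\vee2\OO\le m<k/5$ and $\Delta^*=2(y'_{(k-m)}-y'_{(m+1)})$. Let $\Xi$ be the sum of the $m$ largest $|y_j|$. Then $m\Delta^*\le8\Xi$. If $\Delta=\Delta^*$, then $k|\hat z-\bar y|\le C\Xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\Delta>0$, $\hat z$ is a zero of the nonincreasing function $Q(z)=k^{-1}\sum_j\Delta\psi((y'_j-z)/\Delta)$.

(i) If $z<a-2\Delta$, more than half of the terms take their maximal value, so $Q(z)>0$. The case $\Delta=0$ is clear.

(ii) Put $A=k^{-1}\sum|y_j|$, and suppose first that $A<\Delta/8$. For $|z|\le\Delta/2$,
\[
|Q(z)-(\bar y-z)|\le E:=\frac2k\sum_j|y_j|I\{|y_j|>\Delta/2\}+\frac{4\OO\Delta}k .
\]
Since $|\bar y|+E<\Delta/2$, this gives $|\hat z-\bar y|\le E$. Now suppose that $A\ge\Delta/8$. More than half of the $y'_j$ lie in $[-4A,4A]$, so $|\hat z|\le20A$ by (i). It remains to note that $kA\le2\sum|y_j|I\{|y_j|>\Delta/16\}$.

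(iii) Put $a=y'_{(m+1)}$ and $b=y'_{(k-m)}$. At least $m/2$ of the $y_j$ are $\ge b$, and at least $m/2$ are $\le a$. Hence $|a|\vee|b|\le2\Xi/m$, which gives the first claim. Let $\Delta=\Delta^*>0$. Then $kQ(2b-a)\le\Delta(2m-(k-m)/2)<0$, and similarly $Q(2a-b)>0$. So $\hat z\in[2a-b,2b-a]$, and $|y'_j-\hat z|\le\Delta$ whenever $y'_j\in[a,b]$. Let $J$ consist of the at most $3m$ indices with $y'_j\notin[a,b]$ or $y'_j\ne y_j$. From $Q(\hat z)=0$ we get
\[
k|\bar y-\hat z|\le\sum_{j\in J}(|y_j|+|\hat z|+2\Delta)\le C\Xi .
\]
If $\Delta=\Delta^*=0$, then $\hat z=a=b$ and the same inequality holds.
\end{proof}

\subsection{Proof of Theorem \ref{th:eff}.}

We apply Proposition \ref{pr:red} with $\G(u)=W^Tu$, for which $\zeta(\G)=W$. In case (a) we may assume that the bounds on the scale always hold, and we put $\Xi_N=0$. In case (b) put $\Delta_-=1$, let $V_j$ be the sum of $\V(X_i)$ over block $j$, and let $\Xi_N$ be the sum of the $m$ largest $V_j$. Note that $m=o(k)$.

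We first check that $\E\Xi_N=o(\sqrt N)$. Fix $\eta>0$ and take $T=\eta N^{1/(2p-2)}$. Then
\begin{align*}
\E\Xi_N&\le mT+k\,\E[V_1I\{V_1>T\}]\\
&\le mT+N\,\E[\V I\{\V>T/2\}]+N\,\E\V\cdot\PP(V_1>T/2)\\
&\le C\eta\sqrt N+o(NT^{1-p})+CNn^pT^{-p}=C\eta\sqrt N+o(\sqrt N),
\end{align*}
and $\eta$ is arbitrary.

Next, on $A_K(\theta_1,s)$ we have
\begin{equation}\label{eq:close}
N|\hL-L_N|\le C\bar s\,\big(U+\Xi_N/\sqrt N\big),\qquad U=\frac1{\sqrt k}\sum_jM_jI\{M_j>\Delta_-/(16s)\}.
\end{equation}
In case (a), this is Lemma \ref{l:det}(ii) with $y_j=Z_j$. In case (b), apply Lemma \ref{l:det}(iii) to $y_j=Z_j+\sqrt nL$, for which $\Xi\le2Ks\,\Xi_N/\sqrt n$. If the minimum in \eqref{eq:scale} equals $\Delta^*$, this gives \eqref{eq:close} directly. Otherwise $\Delta=1<\Delta^*$, and we use part (ii) with $y_j=Z_j$, together with $\OO\Delta\le m\Delta^*\le8\Xi$.

By \eqref{eq:M}, $\var U\le C$ and $\E U\le C\sqrt k\,s/\Delta_-=C\bar s/(\sqrt n\Delta_-)$. Apply Chebyshev's inequality to $U$, and Markov's inequality to $\Xi_N$ and to $\sup|L_N-L|$. This gives (i) with $\delta_N=1/(\sqrt n\Delta_-)$. For $\bar s=1$ the right side of \eqref{eq:close} is $o_P(1)$, so (ii) follows from the remark after \eqref{eq:lin}.\qed

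\subsection{Proof of Theorem \ref{th:lower}.}

We run the standard two-point argument at infinitely many sample sizes at once. Choose $N_i$ with $\OO_{N_i}\ge8^iN_i^{\alpha_p}$, and put
\[
q_i=8^iN_i^{\alpha_p-1}/4,\qquad a_i=2^{-i}q_i^{-1/p}.
\]
Let $N_i$ grow so fast that $\sum q_i\le1/2$ and $a_i$ is strictly increasing. For $\omega\in\{0,1\}^{\mathbb N}$, let $P_\omega$ have mass $\omega_iq_i$ at $a_i$, mass $1/2$ at $-1$, and its remaining mass at $0$. Each $P_\omega$ has positive variance and a finite $p$-th moment.

At sample size $N_i$, the adversary replaces all observations equal to $a_i$ by $0$, provided there are at most $\OO_{N_i}$ of them. By Markov's inequality, this is possible with probability at least $3/4$. If $\omega$ and $\omega'$ differ only in coordinate $i$, the laws of the observed samples are thus within $1/4$ in total variation. The means differ by $q_ia_i$, and $\sqrt{N_i}\,q_ia_i\ge2^{i/2}/4$.

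Hence the probability that $\sqrt{N_i}|T_{N_i}-\E X|\ge2^{i/2}/8$, averaged over uniformly random $\omega$, is at least $3/8$. By Fatou's lemma, its upper limit is at least $3/8$ for some fixed $\omega$.\qed

\subsection{Proof of Theorem \ref{th:limit}.}

The path properties of $\G_\lambda$ are in Proposition \ref{pr:unique}. We verify (i) and (ii) of Proposition \ref{pr:red}. Take $n$ so large that $\beta_n\le1$. Fix $\theta_1$ and $s$, and work on $A_K(\theta_1,s)$. Put $\mu=\Delta/s$ and $\hat z=\sqrt n(\hL-L)/s$, so that
\[
N(\hL-L)=\bar s\sqrt k\,\hat z .
\]
The function $\widetilde Q(z)=k^{-1}\sum_j\psi_\mu(\sqrt n(\bar L_j-L)/s-z)$ is nonincreasing. If $\widetilde Q(z)<0$ then $\hat z\le z$, and if $\widetilde Q(z)>0$ then $\hat z\ge z$.

\medskip\noindent\emph{Step 1: smoothing.}
Let $\bar\mu=\mu\vee\beta_n$ and $\kappa=4\beta_nI\{\mu<\beta_n\}$. Since $\psi$ is constant beyond $2$, we have $\psi_{\bar\mu}(x-\kappa)\le\psi_\mu(x)\le\psi_{\bar\mu}(x+\kappa)$. With $Q(z)=k^{-1}\sum_j\psi_{\bar\mu}(Z_j/s-z)$, it follows that
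\begin{equation}\label{eq:sand}
Q(z+\kappa)-\frac{4(1\vee\mu)\OO}k\le\widetilde Q(z)\le Q(z-\kappa)+\frac{4(1\vee\mu)\OO}k .
\end{equation}

\noindent\emph{Step 2: the mean.}
By Assumptions \ref{a3} and \ref{a5}, $\tau^2=\var(Z_1/s)$ lies in $[c,C]$. Let $r(x)=\Phi(x/\tau)-\PP(Z_1/s\le x)$. Fact \ref{f:be} and $\beta_n\ge c/\sqrt n$ give $|r(x)|\le C\beta_n(1+|x|)^{-2}$. Also $\int r=0$, since both laws are centered. Let $\varphi_\tau$ be the $N(0,\tau^2)$ density, and let $b(z)=-\int\psi_{\bar\mu}(x-z)\varphi_\tau(x)\,dx$. For $|z|\le1/2$,
\begin{equation}\label{eq:bias}
|\E Q(z)+b(z)|=\Big|\int\psi'_{\bar\mu}(x-z)r(x)\,dx\Big|\le\frac{C\beta_n}{1\vee\mu}.
\end{equation}
For $\mu\le1$ this holds because $\int\psi'_{\bar\mu}\le4$. For $\mu>1$, replace $\psi'_\mu$ by $\psi'_\mu-1$, so that the integrand vanishes for $|x|<\mu/2$.

We have $b(0)=0$ and $b'(z)=\int\varphi_\tau(x+z)\,d\psi_{\bar\mu}(x)$. The last expression is positive and continuous in $(\bar\mu,\tau,z)$ when $\bar\mu$ ranges over $[0,\infty]$ and $\tau>0$. By compactness, $b'(z)\ge c$ for $|z|\le1/2$. Integration by parts shows that its value at $\bar\mu=\lambda$, $\tau^2=u^T\Sigma u$, $z=0$ is $a_\lambda(u)$.

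\medskip\noindent\emph{Step 3: the fluctuations.}
Index the functions $\psi_{\bar\mu}(Z_1(\theta,\theta')/s-z)$, $|z|\le1/2$, by the triples $((\theta-\theta_1)/s,(\theta'-\theta_1)/s,z)$. They have envelope $2+M_1$. Take a set of indices of diameter $\delta\le1$. Let $\xi$ be the value of $Z_1/s-z$ at one of its points, and let $\Omega$ be the oscillation of $Z_1/s-z$ on the set. Then $\E\Omega^2\le C\delta^2$ by Fact \ref{f:dud}, and the functions lie in the bracket $[\psi_{\bar\mu}(\xi-\Omega),\psi_{\bar\mu}(\xi+\Omega)]$.

If $\bar\mu\ge1$, this bracket has size at most $C\delta$. If $\bar\mu<1$, then on $\{\Omega\le\eta\}$ its width is at most
\[
\min\{4,2\eta/\bar\mu\}\,I\{|\xi|\le2\bar\mu+\eta\}.
\]
By Step 2 and $\bar\mu\ge\beta_n$, the indicator has mean at most $C(\bar\mu+\eta)$. So the squared size is at most $C\eta+C\delta^2/\eta^2$, which is $C\delta^{2/3}$ for $\eta=\delta^{2/3}$. Thus Fact \ref{f:br} applies to $\mathbb U_N=\sqrt k(Q-\E Q)$, and $\E\sup|\mathbb U_N|\le C$.

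\medskip\noindent\emph{Step 4: proof of (i).}
Put
\[
\omega=\frac t{\sqrt k}+\frac{\beta_n}{1\vee\mu}+\frac{(1\vee\mu)\OO}k,
\]
and note that $\kappa\le4\omega$. With probability at least $1-1/t$ we have $\sup|\mathbb U_N|\le Ct$. If $\omega$ is below a small constant, then \eqref{eq:sand} and \eqref{eq:bias} give $\widetilde Q(C_1\omega)<0<\widetilde Q(-C_1\omega)$ for a large constant $C_1$. Hence $|\hat z|\le C_1\omega$.

For larger $\omega$, Lemma \ref{l:det}(ii) gives $|\hat z|\le C(k^{-1}\sum M_j+\mu\OO/k)$. By Chebyshev's inequality, $k^{-1}\sum M_j\le C+Ct/\sqrt k$ with probability at least $1-1/t$. So again $|\hat z|\le C\omega$. Finally, $\bar s\mu=\lambda_N$, and therefore
\[
\bar s\sqrt k\,\omega=t\bar s+\frac{\bar s^2\sqrt k\beta_n}{\bar s\vee\lambda_N}+\frac{(\bar s\vee\lambda_N)\OO}{\sqrt k}\le t\bar s+(1+\bar s^2)\eps_N .
\]

\noindent\emph{Step 5: proof of (ii).}
Take $\theta_1=\theta_0$ and $\bar s=1$, so that $\bar\mu\to\lambda$. The vector $Y_n$ converges in law to $Y$ and has the same second moments, so $\|Y_n\|^2$ is uniformly integrable. By \eqref{eq:lin}, so is $M_1^2$. Moreover, the covariances of $\mathbb U_N$ converge, and $\tau^2\to(h-q)^T\Sigma(h-q)$ uniformly on $D_K$. By Fact \ref{f:br}, $\mathbb U_N$ is asymptotically equicontinuous, and $\mathbb U_N(h,q,0)$ converges weakly to $\mathbb B(\psi_\lambda((h-q)^TY))$.

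By \eqref{eq:cond}, the shift $\kappa$ and the error terms in \eqref{eq:sand} and \eqref{eq:bias} are $o(k^{-1/2})$. Consequently,
\[
\sqrt k\,\widetilde Q(y/\sqrt k)=\mathbb U_N(h,q,0)-a_\lambda(h-q)\,y+o_P(1),
\]
uniformly on $D_K$ and for bounded $y$. Since $a_\lambda(h-q)\ge c$ on $D_K$, monotonicity gives $\sqrt k\,\hat z=\mathbb U_N(h,q,0)/a_\lambda(h-q)+o_P(1)$ uniformly. This is (ii).\qed

\subsection{Proof of Theorem \ref{th:normal}.}\label{sec:normal}

After a linear change of coordinates, $\Sigma=I$. Since $\E[\psi_\lambda(u^TY)Y]=a_\lambda(u)u$, the process $\G^\perp(u)=\G_\lambda(u)-W^Tu$ is independent of $W$. By \eqref{eq:zeta}, $\zeta_\lambda=W+\xi_\lambda$ with $\xi_\lambda=\zeta(\G^\perp)$. The paths are odd, so $\zeta(-\G^\perp)=-\zeta(\G^\perp)$ and $\xi_\lambda$ is symmetric. Part (a) is immediate. For $d=1$ the process $\G_0$ is linear, which gives the first claim in (c).

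\medskip\noindent\textbf{Part (b).}
We have $\G^\perp(u)=\mathbb B(f_u)$ with $f_u=\psi_\lambda(u^TY)/a_\lambda(u)-u^TY$. Since $\psi_\lambda$ is linear near zero, $\|\nabla_uf_u\|_{L_2}\le Ce^{-c/\|u\|^2}$ for $\|u\|\le1$. Dudley's bound gives $\E\sup_{\|u\|\le r}|\G^\perp(u)|\le Ce^{-c/r^2}$ for $r\le1$. Hence $\G^\perp(u)/u^THu$ tends to zero almost surely at the origin. By Proposition \ref{pr:unique}, it also does so at infinity.

This ratio is thus a centered Gaussian element of the separable space $C_0(\R^d\setminus\{0\})$, and its norm is below $1/2$ with positive probability. On that event the supremum in \eqref{eq:zeta} for $\G^\perp$, which is always nonnegative, vanishes at $x=0$. So $\PP(\xi_\lambda=0)>0$.

A continuous Gaussian process on $\R^d$ whose increments have positive variance has almost surely at most one maximizer \cite[Lemma 2.6]{KP}. This applies to $\G^\perp(u)-u^THu/2$, because $f_u-f_{u'}$ is unbounded for $u\ne u'$. With positive probability the maximum is positive, so the maximizer $u^*$ is nonzero. The supremum in \eqref{eq:zeta} then has gradient $-u^*$ at $x=0$, and $\xi_\lambda\ne0$.

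Thus $\xi_\lambda$ has an atom and is not constant, so it is not normal. By Cram\'er's decomposition theorem, neither is $W+\xi_\lambda$.

\medskip\noindent\textbf{Part (c), $d\ge2$.}
Let $\Sp$ be the unit sphere, let $w(v)=(v^THv)^{1/2}$, and let $\G$ be the restriction of $\G_0$ to $\Sp$. For an odd continuous function $f$ on $\Sp$, define
\[
\Psi_f(x)=\max_{v\in\Sp}\frac{f(v)-x^Tv}{w(v)}\ge0,\qquad V(f)=\min\Psi_f,\qquad\Z(f)=\argmin\Psi_f .
\]
The supremum in \eqref{eq:zeta} equals $\Psi_\G(x)^2/2$, so $\Z(\G)=\{\zeta_0\}$. Call the points $v$ that attain $\Psi_f(x)$ the \emph{contact points} of $x$. If $\Psi_f(x)>0$, no two of them are antipodal.

Let $\Pi$ be the set of nonnegative measures $\pi$ on $\Sp$ with $\pi(w)=1$ and $\int v\,d\pi=0$. By the minimax theorem, for every compact $D\subseteq\Sp$ and continuous $f$,
\begin{equation}\label{eq:dual}
\inf_x\max_{v\in D}\frac{f(v)-x^Tv}{w(v)}=\max\{\pi(f):\ \pi\in\Pi,\ \operatorname{supp}\pi\subseteq D\}.
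\end{equation}
Given any $x\in\Z(f)$, a measure $\pi\in\Pi$ satisfies $\pi(f)=V(f)$ exactly when it is supported on the contact points of $x$. By Carath\'eodory's theorem, such a measure exists in the subset $\Pi_0\subset\Pi$ of measures with at most $d+1$ atoms.

The covariance of $\G$ is $\K(v,v')=\arcsin(v^Tv')$, which is a constant minus the geodesic distance. Let $\HH$ be its reproducing kernel Hilbert space. By Lemma \ref{l:sphere} in the appendix, $\HH$ consists of the odd functions in the Sobolev space $H^{d/2}(\Sp)$. Its unit ball is bounded in the H\"older norm of order $1/2$.

Fix a unit vector $e$, and suppose that $e^T\zeta_0$ is normal. By the first paragraph of the proof, its law is $N(0,\sigma^2)$ with $\sigma>0$. We will show that $\PP(e^T\zeta_0\ge t)e^{t^2/2\sigma^2}$ decays faster than every power of $t$, which is a contradiction.

\medskip\noindent\emph{Step 1: an inequality on $\HH$.}
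We claim that there is $\gamma>0$ such that, for $f\in\HH$ and small $\eps>0$,
\begin{equation}\label{eq:ineq}
\Psi_f(x)\le V(f)+\eps\|f\|_\HH\quad\Longrightarrow\quad e^Tx\le(\sigma+C\eps^\gamma)\|f\|_\HH .
\end{equation}
First let $b<\min_{x\in\Z(f)}e^Tx$. The map $\Z$ is homogeneous and upper semicontinuous, so $\PP(e^T\zeta(\G+tf)\ge tb)\to1$ as $t\to\infty$. By the Cameron--Martin formula and the Neyman--Pearson lemma, $\PP(\G+tf\in E)\ge1/2$ implies $\PP(\G\in E)\ge\bar\Phi(t\|f\|_\HH)$. Thus $\bar\Phi(tb/\sigma)\ge\bar\Phi(t\|f\|_\HH)$ for large $t$, and
\begin{equation}\label{eq:ineq0}
\min_{x\in\Z(f)}e^Tx\le\sigma\|f\|_\HH\qquad\text{for all }f\in\HH .
\end{equation}

To prove \eqref{eq:ineq}, we may take $\|f\|_\HH=1$. Let $x'$ minimize $\Psi_f(\cdot)+\|\cdot-x\|^2/2$, and put $y=x'-x$ and $r=\Psi_f(x')$. Then $\|y\|\le\sqrt{2\eps}$ and $\|x'\|\le C$. By the first-order condition, the contact set $T$ of $x'$ carries a measure $\pi\ge0$ with $\pi(w)=1$ and $\int v\,d\pi=y$.

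Let $j$ be the integer in Lemma \ref{l:sphere}(iii), and put $\gamma=1/(4j+2)$. If $r\le\eps^\gamma$, all points of $\Z(f)$ are within $Cr$ of $x'$, and \eqref{eq:ineq0} gives the claim. Otherwise, consider $R=(f-x'^Tv)/w$. This function equals $r$ on $T$ and $-r$ on $-T$, so $\dist(T,-T)\ge cr^2$. Choose a smooth odd $\chi$ with $\chi=1$ on $T$ and $\|\chi\|_{C^j}\le Cr^{-2j}$. Define
\[
\tau(v)=v+\chi(v)w(v)(\sqrt\eps\,e-y),\qquad\T=\tau/\|\tau\|,\qquad\tilde f=x'^Tv+w\cdot(R\circ\T^{-1}).
\]
The map $\T$ is an odd diffeomorphism of $\Sp$, within $Cr^{-2j}\sqrt\eps\le C\eps^\gamma$ of the identity in $C^j$. The function $\tilde f$ equals $(w/w\circ\T^{-1})\,(f\circ\T^{-1})$ plus a smooth odd function of $C^j$ norm at most $C\eps^\gamma$. Lemma \ref{l:sphere}(iii) therefore gives $\|\tilde f\|_\HH\le1+C\eps^\gamma$.

Now $\Psi_{\tilde f}(x')=r$, with contact set $\T(T)$. So every $x''\in\Z(\tilde f)$ satisfies $(x'-x'')^T\tau(v)\le0$ for $v\in T$. Since $\int\tau\,d\pi=\sqrt\eps\,e$, we get $e^Tx'\le e^Tx''$. Applying \eqref{eq:ineq0} to $\tilde f$ proves \eqref{eq:ineq}.

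\medskip\noindent\emph{Step 2: a convex problem.}
Let $t$ be large, and put $\eps=t^{-2/\gamma}$. Fix $\pi\in\Pi_0$. For a finite measure $\nu\ge0$ on $\Sp$, set
\[
\mm=\nu(w)\pi-\nu,\qquad f=\int\K(\cdot,v)\,d\mm(v).
\]
Then $\mm(w)=0$, $\langle f,\phi\rangle_\HH=\mm(\phi)$ for $\phi\in\HH$, and $\mm(\G)\sim N(0,\|f\|_\HH^2)$. Choose $\nu$ to minimize
\[
\tfrac12\|f\|_\HH^2+\eps\,\nu(w)\qquad\text{subject to}\qquad\int v\,d\nu=-e .
\]
A minimizer exists by weak compactness. The optimal value is a finite convex function of the right side of the constraint, so a Lagrange multiplier $x\in\R^d$ exists. With $r=\pi(f)+\eps$, the optimality conditions are
\begin{equation}\label{eq:kkt}
f(v)\le x^Tv+rw(v)\ \text{ on }\Sp,\qquad\text{with equality on }\operatorname{supp}\nu .
\end{equation}
In particular, $\Psi_f(x)\le V(f)+\eps$ and $\|f\|_\HH^2=\mm(f)=e^Tx-\eps\nu(w)$. The function $e^Tv=\operatorname{cov}(\G(v),e^TW)$ has norm at most one in $\HH$, and $\langle f,e^Tv\rangle_\HH=1$. Hence $\|f\|_\HH\ge1$, and \eqref{eq:ineq} yields
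\begin{equation}\label{eq:energy}
\|f\|_\HH^2+\eps\nu(w)\le(\sigma+Ct^{-2})\|f\|_\HH .
\end{equation}
So $\|f\|_\HH\le\sigma+Ct^{-2}$ and $\eps\nu(w)\le C$. Call $\pi$ \emph{critical} if $\|f\|_\HH>\sigma-1/t$. For critical $\pi$, \eqref{eq:energy} gives $\eps\nu(w)\le C/t$.

Let $\mathcal P$ be the span of $w$ and the linear functions, and define
\[
E_\pi=\inf_{\phi\in\mathcal P}\nu(|\G-\phi|).
\]
By \eqref{eq:kkt}, adding a multiple of $f$ to $\G$ does not change $E_\pi$. The process $\G-\mm(\G)f/\|f\|_\HH^2$ is independent of $\mm(\G)$. Hence $E_\pi$ is independent of $\mm(\G)$.

\medskip\noindent\emph{Step 3: the measure $\nu$ is spread out.}
We claim that for every integer $J>d+1$ there is $C_J$ such that
\begin{equation}\label{eq:small}
\PP(E_\pi\le t^{-1/2})\le C_J\,t^{-(J-d-1)/2}\qquad\text{for all large $t$ and all critical }\pi .
\end{equation}
It suffices to show that every sequence $t_i\to\infty$, with critical $\pi_i$, has a subsequence along which such a bound holds. Attach the index $i$ to the objects of Step 2. The sequences $\|f_i\|_\HH$, $r_i$ and $x_i$ are bounded. Passing to a subsequence, we may assume the following:
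\begin{itemize}
\item $f_i\to f$ weakly in $\HH$ and uniformly, and $(x_i,r_i)\to(x,r)$;
\item the atoms of $\pi_i$ converge;
\item $\nu_i(U)$ converges in $[0,\infty]$ for each $U$ in a countable base of $\Sp$.
\end{itemize}
Let $S_*$ be the set of points all of whose neighborhoods $U$ satisfy $\liminf\nu_i(U)>0$.

Suppose that $S_*$ is finite. Then $\langle f,\phi\rangle_\HH=\lim\mm_i(\phi)=0$ for all smooth odd $\phi$ that vanish near a certain finite symmetric set. So $\langle f,\cdot\rangle_\HH$ is an odd distribution in $H^{-d/2}(\Sp)$ with finite support. In dimension $d-1$, derivatives of point masses do not belong to $H^{-d/2}$. Hence $f$ is a finite sum
\[
f=\sum_ab_a\K(z_a,\cdot),\qquad b_a\ne0,\quad z_a\ne\pm z_{a'}\ \text{ for }a\neq a'.
\]
The sum is not empty, because $\langle f,e^Tv\rangle_\HH=1$. Thus $f$ is not smooth. Since $|f-x^Tv|\le rw$, this forces $r>0$.

Put $u_i=x_i^Tv+r_iw-f_i\ge0$, and let $T$ be the zero set of $\lim u_i$. Then $T\cap(-T)=\emptyset$. We have $\nu_i(u_i)=0$ and $\pi_i(u_i)=\eps_i$, so
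\[
|\mm_i|(u_i)\le\eps_i\nu_i(w)\to0 .
\]
Therefore $|\mm_i|$ tends to zero on compact sets disjoint from $T$, and each $z_a$ lies in $T\cup(-T)$. Changing the signs of $z_a$ and $b_a$ if necessary, we may assume that $z_a\in T$. For a smooth odd $\chi$ equal to $1$ near $T$,
\[
\sum_ab_aw(z_a)=\langle f,\chi w\rangle_\HH=\lim\mm_i(\chi w)=\lim\mm_i(w)=0 .
\]
So some $b_a$ is negative. Near that $z_a$, the function $f-x^Tv-rw$ equals $|b_a|\dist(z_a,\cdot)$ plus a smooth function. It cannot have a maximum at $z_a$, which contradicts $z_a\in T$.

Hence $S_*$ is infinite. Choose closed caps $U_1,\dots,U_J$ such that the sets $\pm U_a$ are pairwise disjoint and $\nu_i(U_a)\ge c$ for large $i$. Let $\eta\in\R^J$ be the vector of $\nu_i$-averages of $\G$ over these caps. Choose smooth odd functions $\phi_a$ equal to $1$ on $U_a$ and $0$ on the other $U_{a'}$. For $\alpha\in\R^J$, the Cauchy--Schwarz inequality in $\HH$ gives
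\[
\|\alpha\|^2\le\Big\|\sum_a\alpha_a\phi_a\Big\|_\HH\var^{1/2}(\alpha^T\eta).
\]
So the covariance of $\eta$ is at least $cI$, uniformly in $i$. Finally, $E_{\pi_i}$ is at least $c$ times the distance from $\eta$ to a nonrandom subspace of dimension at most $d+1$. This proves \eqref{eq:small}.

\medskip\noindent\emph{Step 4: the tail bound.}
By Gaussian concentration, the H\"older norm of order $1/3$ of $\G$ is at most $t^2$ outside an event of probability $Ce^{-ct^4}$. The set $\Pi_0$ is parametrized, through atoms and weights, by a bounded Euclidean set. So there is a net $\mathcal N_t\subset\Pi_0$ of size at most $t^{C_0}$ such that, outside this event, $V(\G)\le\pi(\G)+\eps/t$ for some $\pi\in\mathcal N_t$.

For this $\pi$, use the function $\phi=\zeta_0^Tv+V(\G)w\ge\G$ in the definition of $E_\pi$. We get
\[
E_\pi\le\nu(\phi-\G)=-e^T\zeta_0+V(\G)\nu(w)-\nu(\G)\le-e^T\zeta_0+\mm(\G)+C/t .
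\]
Consequently,
\[
\bar\Phi(t/\sigma)\le Ce^{-ct^4}+\sum_{\pi\in\mathcal N_t}\PP\big(\mm(\G)\ge t-C/t+E_\pi\big).
\]
If $\pi$ is not critical, its term is at most $Ce^{-t^2/2\sigma^2-ct}$. If $\pi$ is critical, split according to whether $E_\pi\le t^{-1/2}$. By independence, \eqref{eq:small} and $\|f\|_\HH\le\sigma+Ct^{-2}$, its term is at most
\[
C\big(C_J\,t^{-(J-d-1)/2}+e^{-c\sqrt t}\big)\,e^{-t^2/2\sigma^2}.
\]
The exponent $C_0$ does not depend on $J$. For large $J$, these bounds contradict $\bar\Phi(t/\sigma)\ge ct^{-1}e^{-t^2/2\sigma^2}$.\qed

\subsection{Proof of Proposition \ref{pr:red}.}\label{sec:red}

Fix $h\in\R^d$. We show that competitors far from $\theta_h$, or very close to it, can be ignored.

\emph{Distant competitors.} For $M$ large in terms of $h$, with probability at least $1-C/M-o(1)$,
\begin{equation}\label{eq:far}
N\hL(\theta,\theta_h)\ge cM^2\quad\text{and}\quad\hL(\theta_h,\theta)\le0\qquad\text{whenever }\|\theta-\theta_0\|\ge M/\sqrt N .
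\end{equation}
Inside $B_0$, consider the shells $s/2\le\|\theta-\theta_0\|\le s$ with $\bar s=2^iM$, $i\ge1$. There $NL(\theta,\theta_h)\ge c\bar s^2$, and both orderings of the pair belong to $A_4(\theta_0,s)$. Apply (i) with $t$ equal to a small multiple of $\bar s$. The failure probabilities sum to at most $C/M$.

Outside $B_0$ we use Assumption \ref{a4}. The block average of $\ell(\theta_h,\cdot)-\ell(\theta_0,\cdot)$ tends to zero in probability. So there is $t_0>0$ such that each block, before contamination, satisfies $\inf_{\theta\notin B_0}\bar L_j(\theta,\theta_h)>t_0/2$ with probability at least $1/2+c$. Since $\OO=o(k)$, more than half of the observed blocks satisfy this with probability tending to one. Lemma \ref{l:det}(i) then gives $\hL(\theta,\theta_h)\ge t_0/4$ and $\hL(\theta_h,\theta)\le-t_0/4$ for all $\theta\notin B_0$. This proves \eqref{eq:far}.

\emph{Close competitors.} Let $\delta>0$ and $K\ge1\vee\delta^{-1}$. Apply (i) to $A_4(\theta_h,s)$ with $\bar s=2^{-i}/K$, $i\ge0$, and $t=\delta/\bar s$. With probability at least $1-2/(K\delta)$,
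\[
N|\hL-L|(\theta_h,\theta_q)\le C\delta+o(1)\qquad\text{whenever }0<\|h-q\|\le1/K,
\]
where $C$ does not depend on $K$. Also $\hL(\theta_h,\theta_h)=0$. By Assumption \ref{a2}, $NL(\theta_h,\theta_{h-u})\to h^THu-u^THu/2$ uniformly on bounded sets.

\emph{Passage to the limit.} Put
\[
F_N(h)=N\sup_{\theta'\in\Theta}\hL(\theta_h,\theta'),\qquad F_{N,K}(h)=0\vee\sup_{q:(h,q)\in D_K}N\hL(\theta_h,\theta_q).
\]
Then $F_{N,K}\le F_N$. The two bounds above show that, for fixed $h$ and $\delta>0$,
\begin{equation}\label{eq:approx}
\lim_{K\to\infty}\limsup_N\PP\big(F_N(h)>F_{N,K}(h)+\delta\big)=0 .
\end{equation}
By (ii), $F_{N,K}$ converges weakly on $\{\|h\|\le K\}$. As $K\to\infty$, the limits converge almost surely and locally uniformly to
\[
F(h)=\sup_u\big(\G(u)+h^THu-u^THu/2\big).
\]
The function $F$ is continuous, and its unique minimizer is $h^*=-H^{-1}\zeta(\G)$.

By \eqref{eq:approx}, $F_N(0)=O_P(1)$. Together with \eqref{eq:far} for $h=0$, this shows that $\hat h=\sqrt N(\hth-\theta_0)$ is tight. For a compact set $\mathcal C$ and a finite set $\mathcal N$, relations \eqref{eq:est} and \eqref{eq:approx} and the portmanteau theorem give
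\[
\limsup_N\PP(\hat h\in\mathcal C)\le\PP\Big(\min_{\mathcal C}F\le\min_{\mathcal N}F+3\delta\Big).
\]
Let $\mathcal N$ increase to a dense set, and let $\delta\to0$. The right side tends to $\PP(h^*\in\mathcal C)$. Since $\hat h$ is tight, $\hat h\xrightarrow{d}h^*$.\qed

\appendix
\section{Auxiliary results.}

Throughout the appendix $\Sigma=I$, and we use the notation of Section \ref{sec:normal}.

\subsection{The process on the sphere.}

\begin{lemma}\label{l:sphere}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] $\HH$ is the space of odd functions in $H^{d/2}(\Sp)$, with an equivalent norm.
\item[(ii)] One can realize $\G$ as $\G(v)=\int\kappa(v^Tz)\,\omega(dz)$, where $\omega$ is white noise on $\Sp$, and $\kappa$ is odd and smooth on $(-1,1)$.
\item[(iii)] There is an integer $j\ge d$ such that, for every smooth odd diffeomorphism $\T$ of $\Sp$ close to the identity in $C^j$,
\[
\|f\circ\T^{-1}\|_\HH\le\big(1+C\|\T-\mathrm{id}\|_{C^j}\big)\|f\|_\HH .
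\]
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel $\K(v,v')$ is a constant multiple of $\int_\Sp\operatorname{sign}(v^Tz)\operatorname{sign}(v'^Tz)\,dz$. By the formula for the multipliers of the hemispherical transform \cite{Rubin}, its integral operator vanishes on even spherical harmonics. It multiplies harmonics of odd degree $l$ by $a(l)^2$, where
\[
a(l)=c_d\,\Gamma(l/2)/\Gamma((l+d)/2).
\]
Use this formula for all $l\ge1$, and put $a(0)=1$. By Stirling's expansion, $a$ extends to an elliptic symbol of order $-d/2$.

The operator $\Lambda$ that multiplies harmonics of degree $l$ by $l$ is a self-adjoint elliptic pseudodifferential operator of order one. A symbol of order $r$, applied to such an operator, gives a pseudodifferential operator of order $r$ \cite[Chapter XII]{Taylor}. Thus $A=a(\Lambda)^{-2}$ is elliptic of order $d$, and $\|f\|_\HH^2=\langle Af,f\rangle_{L_2}$. This proves (i). The kernel of $a(\Lambda)$ is rotation invariant and smooth off the diagonal. Its odd part gives (ii).

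For (iii), join the identity to $\T$ by the maps $\T_s$ obtained by normalizing $(1-s)\,\mathrm{id}+s\T$. They are generated by odd vector fields $X_s$ with $\|X_s\|_{C^j}\le C\|\T-\mathrm{id}\|_{C^j}$. For smooth $f$ and $f_s=f\circ\T_s^{-1}$,
\[
\frac d{ds}\langle Af_s,f_s\rangle_{L_2}=-\big\langle\big([A,X_s]-(\operatorname{div}X_s)A\big)f_s,f_s\big\rangle_{L_2}.
\]
The commutator has order $d$. So the operator on the right maps $H^{d/2}$ to $H^{-d/2}$ with norm at most $C\|X_s\|_{C^j}$, for some $j$ depending only on $d$. Gr\"onwall's inequality and density of smooth functions complete the proof.
\end{proof}

\subsection{Uniqueness of solutions.}

\begin{proposition}\label{pr:unique}
For every $\lambda\in[0,\infty]$, the process $\G_\lambda$ has a continuous version with $\G_\lambda(u)=O(\|u\|)$ at infinity, and $\zeta(\G_\lambda)$ is almost surely a single point.
\end{proposition}
\begin{proof}
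Given the path properties, the function minimized in \eqref{eq:zeta} is finite, convex and coercive, so minimizers exist. If $\lambda=\infty$, or if $\lambda=0$ and $d=1$, the process is linear and the claims are clear.

\emph{The case $0<\lambda<\infty$.} The functions $y\mapsto\psi_\lambda(u^Ty)$ form a uniformly bounded VC-subgraph class, so $\mathbb B$ is almost surely bounded on them. The function $a_\lambda(u)=\E\psi'_\lambda(u^TY)$ is smooth and at least $c/(1+\|u\|)$. This gives the growth bound.

The mean-square gradient of $\mathbb B(\psi_\lambda(u^TY))$ is $\mathbb B(\psi'_\lambda(u^TY)Y)$. It is H\"older continuous in mean square. Indeed, $\psi'_\lambda$ has bounded variation and is constant on $(-\lambda,\lambda)$, while the densities of $u^TY$ are uniformly bounded outside $(-\lambda/2,\lambda/2)$. By Kolmogorov's criterion, $\G_\lambda$ has $C^1$ paths.

Let $x_1,x_2$ be minimizers, and let $u$ attain the supremum in \eqref{eq:zeta} for their midpoint. Then $u$ attains it for both $x_1$ and $x_2$. Hence $x_1=\nabla\G_\lambda(u)-Hu=x_2$.

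\emph{The case $\lambda=0$, $d\ge2$.} The path properties follow from homogeneity and Kolmogorov's criterion on $\Sp$. If $V(\G)=0$, then $\G$ is linear and the minimizer is unique. So we work on the event $V(\G)>0$.

First, the optimal measure $\pi\in\Pi$ is almost surely unique. For $\phi\in\HH$, the convex function $s\mapsto V(\G+s\phi)$ is almost surely differentiable at $0$, by Fubini's theorem and the Cameron--Martin theorem. Its derivative equals $\pi(\phi)$ for every optimal $\pi$. Taking a countable dense set of $\phi$, we see that all optimal measures agree on odd functions. They live on a common contact set without antipodal pairs, so they coincide.

The measure $\pi$ thus has finitely many atoms $v_0,\dots,v_q$, with $q\ge1$, and no two of them are collinear. Suppose that $x_1\ne x_2$ belong to $\Z(\G)$. Each $v_i$ is a contact point of both, so
\begin{equation}\label{eq:orth}
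(x_1-x_2)^Tv_i=0\qquad\text{for all }i.
\end{equation}
This is impossible for $d=2$. For $d\ge3$, we rotate the noise near $v_0$ and leave it fixed near the other atoms.

Let $a,b$ be orthonormal vectors, $\mathsf J=ab^T-ba^T$ and $R_t=e^{t\mathsf J}$. Let $\mathsf P$ be the orthogonal projection onto $\{a,b\}^\perp$. For $z\in\R^d$ and $\eta>0$, put $\varrho(v)=\min_\pm\|\mathsf Pv\pm z\|$ and
\[
U=\{\varrho<2\eta\},\qquad D_0=\{\varrho\le\eta\},\qquad D_1=\{\varrho\ge3\eta\},\qquad D=D_0\cup D_1 .
\]
These subsets of $\Sp$ are symmetric and invariant under $R_t$. We consider only parameters for which $D$ has interior points. Split the integral in Lemma \ref{l:sphere}(ii) over $U$ and its complement. This gives $\G=\G'+\G''$ with independent continuous summands, where $\G'$ is smooth outside the closure of $U$ and $\G''$ is smooth on $U$. The law of $\G'$ is invariant under $R_t$. Define
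\[
\Upsilon(x,t,v)=\begin{cases}\big(\G'(v)+\G''(R_tv)-x^TR_tv\big)/w(R_tv),&v\in D_0,\\
\big(\G'(R_{-t}v)+\G''(v)-x^Tv\big)/w(v),&v\in D_1,\end{cases}
\]
and $\vartheta(t)=\min_x\max_{v\in D}\Upsilon(x,t,v)$.

Then $\vartheta(t)$ is the value of \eqref{eq:dual} for $f=\G'\circ R_{-t}+\G''$, so $\vartheta$ is a stationary process. It is locally Lipschitz, because $\partial_t\Upsilon$ is continuous and the minimizing $x$ stay bounded. By Fubini's theorem, $\vartheta$ is almost surely differentiable at $0$. This holds simultaneously for a countable dense set of parameters $(a,b,z,\eta)$.

Choose parameters from this set such that $(x_1-x_2)^T\mathsf Jv_0\ne0$, $\varrho(v_0)<\eta$, and $\varrho(v_i)>3\eta$ for $i\ge1$. This is possible: for generic $(a,b)$ the first condition holds and $\mathsf P(v_0\pm v_i)\ne0$ for $i\ge1$, and we then take $z$ near $\mathsf Pv_0$ and $\eta$ small. Since $\pi$ is supported in $D$, we have $\vartheta(0)=V(\G)$.

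For $l=1,2$, let $b_l(v)=\partial_t\Upsilon(x_l,0,v)$, and let $T_l$ be the set of contact points of $x_l$ in $D$. Use $x=x_l+ty$ in the definition of $\vartheta(\pm t)$, and let $t\downarrow0$. This gives
\[
\pm\vartheta'(0)\le\max_{v\in T_l}\big(\pm b_l(v)-y^Tv/w(v)\big)\qquad\text{for every }y\in\R^d .
\]
The only measure in $\Pi$ supported on $T_l$ is $\pi$. So minimizing over $y$ with \eqref{eq:dual} yields $\vartheta'(0)=\pi(wb_l)$ for both $l=1$ and $l=2$. However, $b_1=b_2$ on $D_1$, and \eqref{eq:orth} gives
\[
\pi\big(w(b_1-b_2)\big)=-\pi(\{v_0\})\,(x_1-x_2)^T\mathsf Jv_0\ne0 .
\]
This contradiction proves uniqueness.
\end{proof}

\end{document}
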